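# Approximation Schemes for Sum Coloring and Batch Scheduling on Chordal Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of weighted jobs is to be processed in consecutive rounds, and a graph specifies which pairs of jobs may not share a round. The goal is to minimize the weighted sum of completion times. When every job has unit length, this is the sum coloring problem.

We give a deterministic $(1+\varepsilon)$-approximation for sum coloring on chordal graphs, and hence on interval graphs, with running time $f(\varepsilon)$ times a polynomial in the input size. The problem is $\mathsf{NP}$-hard on interval graphs, and the best previous ratio for them was $1.796$. The scheme extends to jobs of arbitrary lengths that are processed in batches. We also obtain a polynomial-time approximation scheme for minimizing the makespan on chordal graphs, which is known as max-coloring.

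## 1 Introduction

The operator of a railway line has a backlog of repairs. Each repair closes a stretch of track for one night, and two repairs on overlapping stretches cannot take place in the same night. Trains are slowed down for as long as a repair is pending. The operator therefore wants to minimize the average waiting time of a repair, weighted by the traffic that it affects.

This task is modeled by a conflict graph whose vertices are the repairs. A plan assigns positive integers, called colors, to the vertices so that adjacent vertices receive different colors. Minimizing the weighted sum of the colors is the *sum coloring problem* of Kubicka and Schwenk [18]. For a single line, the conflict graph is an interval graph. If the network is a tree and every repair closes a connected set of stations, the conflict graphs are exactly the chordal graphs. The same problem arises in VLSI routing (Nicoloso et al. [20]) and in distributed resource allocation (Bar-Noy et al. [1]).

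In many applications the jobs differ in length, and a round, or *batch*, lasts as long as its longest job. A job may count as completed when its batch ends or when its own processing ends. Epstein et al. [6] study both conventions, which we call the *batch model* and the *job model*. Minimizing the total length of all batches is the *max-coloring problem*, which occurs in buffer management (Pemmaraju et al. [22]).

### 1.1 Our Contribution

We give an efficient polynomial-time approximation scheme (EPTAS) for weighted sum coloring on chordal graphs (Theorem 3.1). To our knowledge, the best previous ratios were $1.796$ for interval graphs, due to Halldórsson et al. [16] in 2003, and $1.796+\varepsilon$ for chordal graphs, due to DeHaan and Friggstad [4]. The problem is $\mathsf{NP}$-hard on interval graphs even with unit weights [19, 25], where the optimum is at most $n^2$. A fully polynomial scheme is therefore impossible unless $\mathsf P=\mathsf{NP}$, and our result settles the approximability on both classes. The dependence of our running time on $\varepsilon$ is very large, and we make no attempt to optimize it.

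Both earlier algorithms concatenate large $k$-colorable subgraphs for geometrically increasing $k$, which is where the factor $1.796$ is lost. We instead use the decomposition with which Griesbach, Hommelsheim, Klimm, and Schewior [14], building on Sitters [24], approximate the expanding search problem. It cuts the time axis of a constant-factor solution at widely spaced, randomly shifted points. The resulting *bounded* subinstances are solved separately, shortened, and concatenated. Within a subinstance, only a constant number of time segments have to be distinguished.

For coloring, a bounded subinstance turns out to be of one of two kinds. Either it has constant treewidth, or every segment contains so many colors that a linear program is almost exact. DeHaan and Friggstad [4] use such a dichotomy to find a single $k$-colorable subgraph, and our rounding lemma is a version of their rounding for several classes at once. The decomposition lets us optimize all segments together.

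We then extend the EPTAS to arbitrary lengths, in both the batch model and the job model (Theorem 4.1). Here the two kinds of behavior occur within one subinstance, and we separate them by enumerating a coarse outline of the schedule. The previous ratios were $4$ in the batch model and, in the job model, $2\mathrm e+\varepsilon$ for interval graphs and $4\mathrm e+\varepsilon$ for chordal graphs [6].

Finally, we give a polynomial-time approximation scheme (PTAS) for max-coloring on chordal graphs (Theorem 5.1). Such schemes were known for interval graphs (Nonner [21]) and split graphs (de Werra et al. [5]). For chordal graphs, the best ratio we know of was $\mathrm e$ (Epstein and Levin [7]).

One discrepancy with the literature should be pointed out. Sum coloring of interval graphs is repeatedly described as $\mathsf{APX}$-hard. As far as we know, this statement goes back to the thesis of Gonen [13], which we were unable to consult. It is incompatible with Theorem 3.1 unless $\mathsf P=\mathsf{NP}$. For this reason we prove Theorem 3.1 separately from its generalization, using only textbook facts about chordal graphs, linear programming, and Chebyshev's inequality.

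### 1.2 Further Related Work

Bar-Noy et al. [1] showed that repeatedly removing a maximum independent set is a $4$-approximation for sum coloring. Feige et al. [8] extended this to min-sum set cover. Gandhi et al. [10] obtained the ratio $3.592$ on perfect graphs, and Nicoloso et al. [20] gave the first $2$-approximation on interval graphs.

Sum coloring is $\mathsf{NP}$-hard on split graphs (Salavatipour [23]). It is $\mathsf{APX}$-hard on bipartite graphs (Bar-Noy and Kortsarz [3]), so our schemes do not extend to all perfect graphs unless $\mathsf P=\mathsf{NP}$. It can be solved exactly on graphs of bounded treewidth (Jansen [17]) and has a PTAS on planar graphs (Halldórsson and Kortsarz [15]). Jobs of different lengths were studied systematically by Bar-Noy et al. [2], who refer to the job model as co-scheduling.

The concatenation method behind the ratio $1.796$ is closely related to the one of Goemans and Kleinberg [11] for the minimum latency problem. Sitters [24] introduced his decomposition to overcome the corresponding loss for latency problems on trees and in the plane.

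## 2 Preliminaries

For a positive integer $q$, we write $[q]=\{1,\dots,q\}$. An instance consists of a chordal graph $G=(V,E)$ with $n$ vertices, called *jobs*, and of positive integer lengths $p_v$ and weights $w_v$. Jobs of weight zero could simply be processed last. We write $w(U)=\sum_{v\in U}w_v$ and $W=w(V)$.

A *batch* is an independent set $B$. Its length is $\ell(B)=\max_{v\in B}p_v$, with $\ell(\emptyset)=0$. A *schedule* $\sigma=(B_1,\dots,B_q)$ is a sequence of batches that partitions $V$, and its length is $\ell(\sigma)=\sum_i\ell(B_i)$. The completion time of a job $v\in B_i$ is

$$
C_v(\sigma)=\sum_{j<i}\ell(B_j)+\begin{cases}\ell(B_i)&\text{in the batch model,}\\ p_v&\text{in the job model.}\end{cases}
$$

The *cost* of $\sigma$ is $C(\sigma)=\sum_v w_vC_v(\sigma)$, and $\mathrm{OPT}$ is the minimum cost. All statements apply to both models unless specified otherwise. If all lengths are $1$, both models coincide with weighted sum coloring.

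For $U\subseteq V$, the schedule $\sigma[U]$ arises from $\sigma$ by deleting all jobs outside $U$. For nonempty $U$, we have

$$
C_v(\sigma[U])\le C_v(\sigma)\quad\text{for all }v\in U,\qquad\text{and}\qquad \ell(\sigma[U])\le\max_{v\in U}C_v(\sigma). \tag{2.1}
$$

The second inequality follows from the first by considering a longest job in the last nonempty batch of $\sigma[U]$. For schedules $\sigma$ and $\sigma'$ of disjoint job sets, the concatenation $\sigma+\sigma'$ runs $\sigma'$ after $\sigma$. This delays every job of $\sigma'$ by $\ell(\sigma)$.

Let $\omega(G)$ denote the clique number. Induced subgraphs of chordal graphs are chordal, and the following objects can be computed in polynomial time [9, 12].

- **(G1)** An ordering of $V$ in which the set $N^-(v)$ of earlier neighbors of each vertex $v$ is a clique. Greedy coloring in this order uses $\omega(G)$ colors.
- **(G2)** The at most $n$ maximal cliques, arranged in a tree such that the cliques containing any given vertex form a subtree.
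- **(G3)** An independent set of maximum weight.

We call a running time *efficient* if it is at most a function of the accuracy parameter times a fixed polynomial in the input size. An EPTAS is a $(1+\varepsilon)$-approximation with efficient running time. The accuracy parameters $\varepsilon$ and $\eta$ are always reciprocals of positive integers.

## 3 The Unit-Length Case

This section proves the following result.

**Theorem 3.1.** *There is a deterministic EPTAS for weighted sum coloring on chordal graphs.*

The proof has two parts. We first reduce the problem to a bounded version, for which an additive error is acceptable. We do so for arbitrary lengths, since the reduction is needed again in Section 4. We then solve the bounded version for unit lengths.

In the *bounded problem*, the input additionally contains a positive integer $L$ and a schedule $\tau$ with $\ell(\tau)\le L$. An algorithm for it has *error* $\eta$ if it always returns a schedule of cost at most

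$$
(1+\eta)\,\mathrm{OPT}+\eta LW .
$$

### 3.1 Reducing the Problem to the Bounded Problem

The following lemma transfers the decomposition of [14, 24] to our setting.

**Lemma 3.2.** *Let $k=128/\varepsilon^2$ and $\eta=\varepsilon/2^{k+4}$. A $(1+6\varepsilon)$-approximate schedule can be computed in efficient time with at most $kn$ calls to an algorithm with error $\eta$ for the bounded problem. Each call is made on an instance induced by a subset of the jobs.*

We need an initial solution and a way to shorten schedules. The first is provided by the known greedy algorithm [2, 6]. For completeness, we include its analysis, which follows Feige et al. [8].

**Lemma 3.3.** *A schedule of cost at most $16\,\mathrm{OPT}$ can be computed in polynomial time.*

*Proof.* Repeatedly append a nonempty batch $B$ of unscheduled jobs that maximizes $w(B)/\ell(B)$. Such a batch is found by trying every length $p_v$ as a threshold and applying (G3).

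Consider the batch model. Let $B_i$ be the $i$-th chosen batch, let $R_i$ be the unscheduled weight before it is chosen, and put $\pi_i=R_i\,\ell(B_i)/w(B_i)$. The greedy cost is

$$
\sum_iR_i\,\ell(B_i)=\sum_iw(B_i)\,\pi_i .
$$

Fix $i$ and consider the jobs that are unscheduled before step $i$. By the greedy choice, any batch $B$ of an optimal schedule contains such jobs of total weight at most $\ell(B)\,w(B_i)/\ell(B_i)$. Hence the optimal schedule completes at most $R_i/2$ of their weight by time $\pi_i/2$.

Sort the jobs by nonincreasing optimal completion time, and let $h(y)$ be the completion time at cumulative weight $y\in(0,W]$. We have shown that $h(y)\ge\pi_i/2$ for $y\le R_i/2$. Integrating over the disjoint intervals $(R_{i+1}/2,R_i/2]$ gives $\mathrm{OPT}\ge\frac14\sum_iw(B_i)\pi_i$. So the greedy schedule is a $4$-approximation in the batch model.

Now take an optimal schedule for the job model. Split each batch according to the value of $\lceil\log_2p_v\rceil$, and run the parts in increasing order of this value. The parts up to and including that of $v$ have total length less than $4p_v$. Thus the batch-model optimum is at most four times the job-model optimum. Since the cost of any schedule is no larger in the job model than in the batch model, the lemma follows. ∎

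**Lemma 3.4.** *Let $\sigma$ and $\tau$ be schedules of the same instance with $\ell(\tau)\le L$, and let $0<\delta\le1$. In polynomial time, one can compute a schedule $\sigma'$ with $\ell(\sigma')\le 2L/\delta$ and $C(\sigma')\le(1+\delta)\,C(\sigma)$.*

*Proof.* Let $U=\{v: C_v(\sigma)\le L/\delta\}$ and $\sigma'=\sigma[U]+\tau[V\setminus U]$. By (2.1), we have $\ell(\sigma')\le L/\delta+L$, and no job of $U$ is delayed. For $v\notin U$, we have $C_v(\sigma')\le(1+\delta)L/\delta<(1+\delta)\,C_v(\sigma)$. ∎

For an *offset* $b\in\{0,\dots,k-1\}$, define the time points $t_i=2^{ik-b}$ for $i=0,1,\dots$. For $a\ge1$, let $\lfloor a\rfloor_b$ be the largest of these points that does not exceed $a$. As $b$ varies, the values $\lfloor a\rfloor_b$ are distinct powers of two that are at most $a$. Therefore,

$$
\frac1k\sum_{b=0}^{k-1}\lfloor a\rfloor_b\le\frac{2a}{k}. \tag{3.1}
$$

The algorithm computes the schedule $\sigma_0$ of Lemma 3.3 and sets $A_v=C_v(\sigma_0)$. It then performs the following steps for every offset $b$ and returns the cheapest result.

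1) Let $V_i=\{v: t_i\le A_v<t_{i+1}\}$ for $i\ge0$.

2) For each nonempty $V_i$, solve the bounded problem on $G[V_i]$ with $\tau=\sigma_0[V_i]$ and $L=t_{i+1}$, with error $\eta$. This is a valid input by (2.1).

3) Apply Lemma 3.4 with $\delta=\varepsilon$ to each of these solutions.

4) Concatenate the resulting schedules in increasing order of $i$.

*Proof of Lemma 3.2.* Let $\mathrm{OPT}_i$ be the optimum of the instance induced by $V_i$. Restricting an optimal schedule to each $V_i$ and using (2.1) shows that $\sum_i\mathrm{OPT}_i\le\mathrm{OPT}$. Define

$$
Z_b=\sum_it_i\,w(V_i)=\sum_vw_v\lfloor A_v\rfloor_b .
$$

For every $b$, we have $Z_b\le C(\sigma_0)\le16\,\mathrm{OPT}$. By (3.1), some offset satisfies $Z_b\le32\,\mathrm{OPT}/k$. Fix such an offset.

After Step 3, the schedule for $V_j$ has length at most $2t_{j+1}/\varepsilon$. The concatenation therefore delays the jobs of $V_i$ by at most $\sum_{j<i}2t_{j+1}/\varepsilon\le4t_i/\varepsilon$. Using $t_{i+1}=2^kt_i$, the total cost is at most

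$$
\begin{aligned}
&\sum_i\Bigl((1+\varepsilon)\bigl((1+\eta)\mathrm{OPT}_i+\eta\,t_{i+1}w(V_i)\bigr)+\frac{4t_i}{\varepsilon}\,w(V_i)\Bigr)\\
&\qquad\le(1+\varepsilon)\bigl((1+\eta)\mathrm{OPT}+\eta\,2^kZ_b\bigr)+\frac{4Z_b}{\varepsilon}\\
&\qquad\le(1+\varepsilon)(1+2\varepsilon)\,\mathrm{OPT}+\varepsilon\,\mathrm{OPT}\\
&\qquad\le(1+6\varepsilon)\,\mathrm{OPT}.
\end{aligned}
$$

For each of the $k$ offsets, at most $n$ of the sets $V_i$ are nonempty, which bounds the number of calls. ∎

### 3.2 Solving the Bounded Problem with Unit Lengths

**Lemma 3.5.** *For unit lengths, the bounded problem has a deterministic algorithm with error $10\eta$ and efficient running time.*

We use two tools, one for small cliques and one for large capacities. The first is the standard dynamic program for graphs of bounded treewidth.

**Lemma 3.6.** *Let $G$ be chordal and let $\Gamma$ be a finite set of labels with capacities $m_\gamma$ and costs $f(v,\gamma)\in\mathbb Q\cup\{\infty\}$. Call $g\colon V\to\Gamma$ feasible if, for every $\gamma$, each clique contains at most $m_\gamma$ vertices with label $\gamma$. In time $|\Gamma|^{2\omega(G)}$ times a polynomial, one can find a feasible $g$ that minimizes $\sum_vf(v,g(v))$ or determine that none of finite cost exists.*

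*Proof.* It suffices to impose the capacities on the maximal cliques. Root the tree of (G2), and charge each vertex to the highest clique containing it. For each node $K$ and each labeling of $K$ that respects the capacities, store the minimum cost charged to the subtree of $K$ by a feasible extension of that labeling.

The subtrees of distinct children of $K$ share only vertices of $K$. Moreover, every vertex of $K$ that occurs in the subtree of a child belongs to that child. An entry is thus the cost charged to $K$ plus, for each child, the smallest entry whose labeling agrees on the common vertices. Each node has at most $|\Gamma|^{\omega(G)}$ entries. ∎

The second tool rounds a fractional assignment while rejecting only a small fraction of the weight. Testing each vertex against its earlier neighbors only is the idea of DeHaan and Friggstad [4].

**Lemma 3.7.** *Let $G$ be chordal, let $\Gamma$ be a finite set of classes, and let $x_{v,\gamma}\ge0$ and $m_\gamma\ge 0$ satisfy*

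$$
\sum_{\gamma}x_{v,\gamma}=1\ \text{ for all }v,\qquad \sum_{v\in K}x_{v,\gamma}\le m_\gamma\ \text{ for all }\gamma\text{ and all maximal cliques }K .
$$

*Let $f_\gamma\ge0$, $F\ge0$, and $M=\eta^{-3}$. In deterministic polynomial time, one can compute a map $g\colon V\to\Gamma$ with $x_{v,g(v)}>0$ for all $v$, together with a set $R\subseteq V$, such that:*

*(a) for each $\gamma$, the set $g^{-1}(\gamma)\setminus R$ is partitioned into at most $(1+\eta)m_\gamma+M+1$ independent sets;*

*(b) $\displaystyle\sum_vw_vf_{g(v)}+F\,w(R)\le\sum_{v,\gamma}w_vf_\gamma\,x_{v,\gamma}+\frac{\eta^2FW}{4}$.*

*Proof.* Choose the values $g(v)$ independently, with $\Pr[g(v)=\gamma]=x_{v,\gamma}$. Fix the ordering of (G1), and let $X_{v,\gamma}$ be the number of vertices $u\in N^-(v)$ with $g(u)=\gamma$. Put $v$ into $R$ if

$$
X_{v,g(v)}\ge(1+\eta)\,m_{g(v)}+M .
$$

Every vertex of $g^{-1}(\gamma)\setminus R$ has fewer than $(1+\eta)m_\gamma+M$ earlier neighbors in this set. Greedy coloring therefore gives (a).

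The variable $X_{v,\gamma}$ is independent of $g(v)$ and is a sum of independent $0/1$ variables. Since $N^-(v)$ is a clique, its mean and its variance are at most $m_\gamma$. Chebyshev's inequality and the bound $(\eta m_\gamma+M)^2\ge4\eta m_\gamma M$ give

$$
\Pr\bigl[X_{v,\gamma}\ge(1+\eta)m_\gamma+M\bigr]\le\frac{m_\gamma}{(\eta m_\gamma+M)^2}\le\frac1{4\eta M}=\frac{\eta^2}{4}.
$$

Thus $\Pr[v\in R]\le\eta^2/4$ for every $v$, and (b) holds in expectation.

After some values of $g$ have been fixed, each $X_{v,\gamma}$ is still a sum of independent $0/1$ variables, so its distribution can be computed exactly in polynomial time. The same is then true for the conditional expectation of the left-hand side of (b). We fix the values $g(v)$ one at a time, each within the support of its distribution, without increasing this expectation. ∎

*Proof of Lemma 3.5.* The schedule $\tau$ is a coloring with at most $L$ colors, so $\omega(G)\le L$. Applying Lemma 3.4 with $\delta=\eta$ to an optimal schedule shows that there is a coloring $c^*\colon V\to[2L/\eta]$ of cost at most $(1+\eta)\mathrm{OPT}$. We distinguish two cases.

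**First Case: $L\le2\eta^{-5}$.** Apply Lemma 3.6 with $\Gamma=[2L/\eta]$, all capacities equal to $1$, and $f(v,\gamma)=w_v\gamma$. The result is a coloring that costs no more than $c^*$. The running time is efficient because $|\Gamma|$ and $\omega(G)$ are bounded in terms of $\eta$.

**Second Case: $L>2\eta^{-5}$.** Let $m=\lceil\eta L\rceil\le2\eta L$ and $\kappa=2\eta^{-2}$. Divide the colors into $\kappa$ segments of $m$ consecutive colors. These segments contain all colors used by $c^*$, since $\kappa m\ge2L/\eta$. Solve the linear program

$$
\begin{aligned}
\min\quad&\sum_{v\in V}\sum_{j\in[\kappa]}w_v\,(j-1)\,m\;x_{v,j}\\
\text{s.t.}\quad&\sum_{j\in[\kappa]}x_{v,j}=1&&\text{for all }v\in V,\\
&\sum_{v\in K}x_{v,j}\le m&&\text{for all }j\in[\kappa]\text{ and all maximal cliques }K,\\
&x\ge0 .
\end{aligned}
$$

Assigning each $v$ to the segment of $c^*(v)$ is feasible, because the vertices of a clique have distinct colors. The optimal value $z$ is therefore at most $(1+\eta)\mathrm{OPT}$.

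Apply Lemma 3.7 to an optimal solution, with $f_j=(1+2\eta)jm$ and $F=13L/\eta$. We have $\eta m\ge\eta^2L>2\eta^{-3}\ge M+1$. Hence each segment is partitioned into at most $(1+2\eta)m$ independent sets. Schedule these sets segment by segment, and then append $\tau[R]$.

A job $v\notin R$ completes by time $f_{g(v)}$. A job of $R$ completes by time $(1+2\eta)\kappa m+L\le F$. By part (b) of the lemma, the cost is at most

$$
(1+2\eta)(z+mW)+\frac{13}{4}\,\eta LW\le(1+5\eta)\,\mathrm{OPT}+10\,\eta LW .\qquad∎
$$

After rescaling $\eta$ and $\varepsilon$, Lemmas 3.2 and 3.5 yield Theorem 3.1.

## 4 The Case of Arbitrary Lengths

We now allow the jobs to have different lengths.

**Theorem 4.1.** *In both the batch model and the job model, there is a deterministic EPTAS for minimizing the weighted sum of completion times on chordal graphs.*

By Lemma 3.2, it suffices to prove the following.

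**Lemma 4.2.** *The bounded problem has a deterministic algorithm with error $32\eta$ and efficient running time.*

As is customary in approximation schemes for scheduling, we postpone a light set of jobs of medium length. The remaining long and short jobs can be placed in different batches. Once we have fixed the time reserved for either kind, the long jobs are handled by Lemma 3.6 and the short jobs by Lemma 3.7.

**Setup.** Let

$$
\Lambda=2L/\eta,\qquad M=\eta^{-3},\qquad \xi=\eta^6/128 .
$$

The $\eta^{-2}$ intervals $(\eta L\xi^{h+1},\,\eta L\xi^{h}]$ with $0\le h<\eta^{-2}$ are disjoint. Choose one of them such that the jobs with length in it have total weight at most $\eta^2W$, and denote it by $(u,\theta]$. Thus $u=\xi\theta$ and $\theta\le\eta L$. A job is *short* if $p_v\le u$, *medium* if $u<p_v\le\theta$, and *long* if $p_v>\theta$.

Let $N=7\Lambda/\theta$. A *template* is a sequence of at most $N$ *slots*, each declared short or long. Slot $i$ has a length $b_i$, which is a positive multiple of $u$. We require that $\sum_ib_i\le2\Lambda$ and that $b_i\le\theta$ for every short slot. Since $N$ and $\Lambda/u$ are bounded in terms of $\eta$, so is the number of templates.

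Let $a_i=\sum_{j<i}b_j$. The *nominal time* of job $v$ in slot $i$ is

$$
c(v,i)=\begin{cases}a_i&\text{if $v$ is short,}\\ a_i+b_i&\text{if $v$ is long, in the batch model,}\\ a_i+p_v&\text{if $v$ is long, in the job model.}\end{cases}
$$

Finally, let $\mathcal L$ be the set of powers $(1+\eta)^j$, for integers $j\ge0$, that are smaller than $(1+\eta)u$. The length of every short job can be rounded up to an element of $\mathcal L$ at the loss of a factor of at most $1+\eta$. Moreover,

$$
\sum_{\lambda\in\mathcal L}\lambda\le\frac{(1+\eta)^2u}{\eta}\le\frac{4u}{\eta}. \tag{4.1}
$$

**The Algorithm.** We perform the following steps for every template and return the cheapest schedule found. A template is skipped if Step 1 or Step 2 has no solution.

1) Assign every long job $v$ to a long slot $i$ with $b_i\ge p_v$ so that each slot receives an independent set. Among all such assignments, use Lemma 3.6 to find one of minimum weighted nominal time. Call this minimum $z_1$.

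2) Solve the following linear program, and call its value $z_2$. The index $v$ ranges over the short jobs, $i$ over the short slots, $\lambda$ over $\mathcal L$, and $K$ over the maximal cliques of the graph induced by the short jobs.

$$
\begin{aligned}
\min\quad&\sum_{v,i,\lambda}w_v\,a_i\,x_{v,i,\lambda}\\
\text{s.t.}\quad&\sum_{i,\lambda}x_{v,i,\lambda}=1&&\text{for all }v,\\
&\sum_{v\in K}x_{v,i,\lambda}\le m_{i,\lambda}&&\text{for all }K,i,\lambda,\\
&\sum_\lambda\lambda\,m_{i,\lambda}\le(1+\eta)\,b_i&&\text{for all }i,\\
&x_{v,i,\lambda}=0&&\text{whenever }\lambda<p_v,\\
&x,m\ge0 .
\end{aligned}
$$

3) Apply Lemma 3.7 to the short jobs, with the pairs $(i,\lambda)$ as classes, $f_{(i,\lambda)}=(1+\eta)^2a_i$, and $F=18L/\eta$. Let $R$ be the set of rejected jobs.

4) Process the slots in order. In a long slot, run its batch from Step 1. In a short slot $i$, run the independent sets of all classes $(i,\lambda)$. Then append the restriction of $\tau$ to $R$ and the medium jobs.

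The long jobs of a clique lie in distinct batches of $\tau$, each of length greater than $\theta$. The graph induced by the long jobs thus has clique number at most $L/\theta$, which is bounded in terms of $\eta$. The linear program has $O(Nn|\mathcal L|)$ variables and constraints, and $|\mathcal L|=O(\eta^{-1}\log(2L))$. Hence the running time is efficient.

We first show that one of the templates is good.

**Lemma 4.3.** *For some template, Steps 1 and 2 have solutions with $z_1+z_2\le(1+\eta)\,\mathrm{OPT}+\eta LW$.*

*Proof.* By Lemma 3.4, there is a schedule $\sigma^*$ of length at most $\Lambda$ and cost at most $(1+\eta)\mathrm{OPT}$. Delete its medium jobs. Let $q\le\Lambda/\theta$ be the number of batches that contain a long job. Replace each of them by two batches, the first with its short jobs and the second with its long jobs, and discard all empty batches. This increases the length of the schedule and every completion time by at most $qu$.

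Make each batch of long jobs a long slot. The batches of short jobs form at most $q+1$ maximal runs. Cut each run greedily into groups of total length at most $\theta$, and make each group a short slot. Every group other than the last of its run has length greater than $\theta-u\ge\theta/2$. The schedule has length at most $\Lambda+qu\le2\Lambda$, so the number of slots is at most

$$
q+(q+1)+\frac{4\Lambda}{\theta}\le N .
$$

Round the length of each slot up to a multiple of $u$. Short slots still have length at most $\theta$, because $\theta$ is a multiple of $u$. The splitting and the rounding together add at most

$$
qu+Nu\le8\xi\Lambda\le\eta L
$$

to the total length. We thus obtain a template, and the nominal time of every short or long job $v$ in its slot is at most $C_v(\sigma^*)+\eta L$.

The resulting assignment of the long jobs is feasible in Step 1. For Step 2, round the length of each batch of short jobs up to the nearest element of $\mathcal L$. Let $m_{i,\lambda}$ be the number of batches of rounded length $\lambda$ in slot $i$, and let $x$ indicate the slot and rounded batch length of each job. A clique meets each batch at most once, and the rounding increases lengths by a factor of at most $1+\eta$. This solution is therefore feasible. Summing the weighted nominal times proves the claim. ∎

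Next, we bound the cost of the schedule that is built from a template.

**Lemma 4.4.** *The schedule of Step 4 has cost at most $(1+\eta)^2(z_1+z_2)+28\,\eta LW$.*

*Proof.* The batch in a long slot $i$ has length at most $b_i$. Every independent set of a class $(i,\lambda)$ has length at most $\lambda$. By Lemma 3.7(a) and (4.1), the batches in a short slot $i$ have total length at most

$$
\sum_{\lambda\in\mathcal L}\lambda\bigl((1+\eta)m_{i,\lambda}+M+1\bigr)\le(1+\eta)^2b_i+\frac{8Mu}{\eta}.
$$

Summed over all slots, the additive terms amount to at most $8NMu/\eta=112\,\xi L/\eta^5\le\eta L$. Consequently, slot $i$ starts by time $(1+\eta)^2a_i+\eta L$ and ends by time $(1+\eta)^2(a_i+b_i)+\eta L$.

A long job $v$ in slot $i$ thus completes by time $(1+\eta)^2c(v,i)+\eta L$. Since short slots have length at most $\theta\le\eta L$, a short job in slot $i$ completes by time $(1+\eta)^2a_i+5\eta L$. Each appended job completes by time $8\Lambda+\eta L+L\le F$.

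The medium jobs have total weight at most $\eta^2W$. Together with Lemma 3.7(b), this bounds the cost by

$$
(1+\eta)^2(z_1+z_2)+5\eta LW+F\Bigl(\frac{\eta^2}{4}+\eta^2\Bigr)W\le(1+\eta)^2(z_1+z_2)+28\,\eta LW .\qquad∎
$$

By Lemmas 4.3 and 4.4, the algorithm returns a schedule of cost at most

$$
(1+\eta)^3\,\mathrm{OPT}+32\,\eta LW\le(1+7\eta)\,\mathrm{OPT}+32\,\eta LW .
$$

This proves Lemma 4.2, and with it Theorem 4.1.

## 5 The Makespan Objective

In this section the weights play no role, and $\mathrm{OPT}$ denotes the minimum length of a schedule.

**Theorem 5.1.** *There is a deterministic PTAS for max-coloring on chordal graphs.*

We apply the shifted partition to the job lengths instead of the completion times. Reducing max-coloring to a constant number of lengths is also a step in Nonner's scheme for interval graphs [21]. Since jobs can no longer be rejected, the rounding has to succeed on all cliques simultaneously. We therefore switch from the dynamic program to the linear program only at clique number $\Theta(\log n)$.

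Let $k=4/\varepsilon$, and define the time points $t_i$ for an offset $b$ as in Section 3.1. Let $V_i=\{v:t_i\le p_v<t_{i+1}\}$, and let $\mathrm{OPT}_i$ be the minimum length of a schedule for $G[V_i]$.

**Lemma 5.2.** *For some offset $b$, we have $\sum_i\mathrm{OPT}_i\le(1+\varepsilon)\,\mathrm{OPT}$.*

*Proof.* Let $B$ be a nonempty batch of an optimal schedule, and let $t_i=\lfloor\ell(B)\rfloor_b$. Then $B\cap V_j$ is empty for $j>i$, has length at most $\ell(B)$ for $j=i$, and has length at most $t_{j+1}$ for $j<i$. Hence

$$
\sum_j\ell(B\cap V_j)\le\ell(B)+2\lfloor\ell(B)\rfloor_b .
$$

By (3.1), the average of the right-hand side over all offsets is at most $(1+4/k)\,\ell(B)$. Summing over the batches proves the lemma. ∎

**Lemma 5.3.** *Suppose that all lengths lie in $[t,2^kt)$ for some $t>0$. For fixed $\varepsilon$, a schedule of length at most $(1+2\varepsilon)\,\mathrm{OPT}$ can be computed in deterministic polynomial time.*

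*Proof.* Let $\kappa$ be the smallest integer with $(1+\varepsilon)^{\kappa-1}\ge2^k$, and let $\Gamma=\{t(1+\varepsilon)^j:0\le j<\kappa\}$. All elements of $\Gamma$ are at most $2^{k+1}t$. Call a map $g\colon V\to\Gamma$ *admissible* if $g(v)\ge p_v$ for all $v$, and define

$$
\operatorname{val}(g)=\sum_{\lambda\in\Gamma}\lambda\cdot\omega\bigl(G[g^{-1}(\lambda)]\bigr).
$$

By (G1), an admissible map yields a schedule of length at most $\operatorname{val}(g)$. Conversely, rounding up the batch lengths of an optimal schedule yields an admissible map of value at most $(1+\varepsilon)\mathrm{OPT}$. Write $\omega=\omega(G)$ and note that $\mathrm{OPT}\ge\omega t$. Let $\eta=\varepsilon/(\kappa2^{k+1})$.

**First Case: $\omega\le\eta^{-2}\ln(2\kappa n)$.** For every capacity vector $m\in\{0,\dots,\omega\}^\Gamma$, use Lemma 3.6 to search for an admissible map that respects $m$. One of the maps found has minimum value. The running time is $(\omega+1)^\kappa\kappa^{2\omega}$ times a polynomial, which is polynomial for fixed $\varepsilon$.

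**Second Case: $\omega>\eta^{-2}\ln(2\kappa n)$.** Minimize $\sum_\lambda\lambda\, m_\lambda$ over nonnegative variables $m_\lambda$ and $x_{v,\lambda}$, subject to the two families of constraints in Lemma 3.7 and to $x_{v,\lambda}=0$ whenever $\lambda<p_v$. Every admissible map gives a feasible solution of the same value, so the optimal value is at most $(1+\varepsilon)\mathrm{OPT}$.

Choose the values $g(v)$ independently according to an optimal solution $x$. Call a pair $(K,\lambda)$ of a maximal clique and a length *bad* if $K$ contains at least $m_\lambda+\eta\omega$ vertices $v$ with $g(v)=\lambda$. This count is a sum of at most $\omega$ independent $0/1$ variables with total mean at most $m_\lambda$. By Hoeffding's inequality, a pair is bad with probability at most $\exp(-2\eta^2\omega)\le1/(2\kappa n)$.

There are at most $\kappa n$ pairs, so the expected number of bad pairs is at most $1/2$. Conditional expectations of this number can be computed exactly, as in the proof of Lemma 3.7. We thus find an admissible map $g$ without bad pairs in deterministic polynomial time. It satisfies

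$$
\operatorname{val}(g)\le\sum_\lambda\lambda\,(m_\lambda+\eta\omega)\le(1+\varepsilon)\,\mathrm{OPT}+\kappa\,2^{k+1}t\,\eta\omega\le(1+2\varepsilon)\,\mathrm{OPT}.\qquad∎
$$

For every offset, we apply Lemma 5.3 to each nonempty $V_i$ and concatenate the results. By Lemma 5.2, the shortest of these schedules has length at most $(1+\varepsilon)(1+2\varepsilon)\,\mathrm{OPT}$. Rescaling $\varepsilon$ proves Theorem 5.1.
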